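\documentclass[12pt,draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newtheorem{Proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\tier}{{\rm tier}}
\newcommand{\x}{{\rm x}}

\begin{document}
\title{Sojourn Time in Multi-Tier Cellular Networks with Arbitrary Path Loss and Arbitrary Mobility}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The time that a mobile user spends in a cell decides whether the handoff to that cell is worthwhile. For multi-tier Poisson networks, Salehi and Hossain obtained the distribution of this sojourn time when all tiers share one path-loss exponent and the user moves on a straight line. We derive the exact distribution when each tier has its own arbitrary path-loss law. We then prove that the straight line is extremal among all mobility models with the same mean speed: it minimizes the time to the first handoff in the usual stochastic order, and the sojourn time in the convex order. We also find the best possible lower bounds on the mean sojourn time for a given total density of base stations (BSs). For a common exponent, we determine the exact tail, and we show that a stronger tier dominates a weaker one in the increasing convex order but never dominates the weakest tier stochastically.
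\end{abstract}

\section{Introduction}

\subsection{Background and Related Work}

In a dense cellular network, a mobile user often leaves a cell soon after entering it. The handoff rate does not tell us how often this happens. For that we need the distribution of the sojourn time, i.e. of the time between two consecutive handoffs.

When the BSs form one Poisson point process (PPP) and the user moves on a straight line, the sojourn time is proportional to the chord length of the Poisson Voronoi tessellation \cite{muche,lin}. Salehi and Hossain \cite{SH} solved the multi-tier case, where cells need not be convex. Their main theorem gives, in four cases, the area of the region that must be free of competing BSs. It requires a common path-loss exponent and straight motion at constant speed. They also report, from numerical results, that at high velocities the sojourn time of a tier with larger biased power stochastically dominates that of a weaker tier.

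The same authors treated drone BSs that move on straight lines with different speeds, including the time to the first handoff when a static terrestrial tier is added \cite{SH2}. For such moving BSs, Baccelli and Jhawar \cite{BJ} obtained the Palm law of the inter-handoff time and a Markov description of the handoff process. After each tier is rescaled, their model has the same geometry as that of \cite{SH}. The sojourn time in a hybrid radio and visible-light network was studied in \cite{AL}. The handoff \emph{rate} is known more generally: for arbitrary trajectories \cite{bao}, for tier-dependent exponents \cite{fang}, and with antenna heights \cite{arshad}. Straight motion was shown in \cite{BD} to be extremal for the mean number of interfering drones near a user. To our knowledge, neither the sojourn time distribution under general path loss nor a comparison of this distribution across mobility models is available.

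\subsection{Contributions}
Our results are as follows.
\begin{itemize}
\item We give one formula for the area swept by a disc of arbitrarily varying radius (Theorem~\ref{T:area}). It contains the four cases of \cite[Theorem~1]{SH}, and it yields the sojourn time distribution for arbitrary tier-dependent path loss (Theorem~\ref{T:law}).
\item We prove that contracting a set can only increase the probability that one BS serves all of it (Theorem~\ref{T:contr}). It follows that the straight-line distribution is the exact extremal case over all mobility models (Theorem~\ref{T:mob}). The geometric input is the planar Kneser--Poulsen theorem of Bezdek and Connelly \cite{BC}.
\item For mean speed $v$ and total BS intensity $\lambda$, the mean sojourn time is at least $1/(2v\sqrt\lambda)$. With a common exponent it exceeds $\sqrt6/(\pi v\sqrt\lambda)$. Both constants are optimal (Theorem~\ref{T:mean}).
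\item For a common exponent, we prove that the tiers are ordered in the increasing convex order, and that stochastic dominance fails in every two-tier network with unequal biased powers. We also find the exact tail, which has a factor $(\log T)^{-1/2}$ for all tiers but the weakest (Theorems~\ref{T:order} and~\ref{T:tail}).
\end{itemize}

Section~II describes the model and Section~III the method. The swept area is computed in Section~IV, and the main results are in Section~V. Section~VI gives examples, and Section~VII concludes.

\section{System Model and Notations}

The BSs of tier $k\in\{1,\dots,K\}$ form a homogeneous PPP of intensity $\lambda_k>0$ in $\R^2$. The tiers are independent, and $\lambda=\sum_k\lambda_k$. A tier-$k$ BS at distance $r$ delivers the biased average power $L_k(r)$, and the user is served by the strongest BS. We assume only that $L_k:(0,\infty)\to(0,\infty)$ is continuous, is piecewise $C^1$ on compact intervals with strictly negative one-sided derivatives, and tends to $0$ at infinity. This allows tier-dependent exponents, antenna heights and multi-slope laws.

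Put $L_j^{-1}(p)=0$ for $p\ge L_j(0+)$, and define
\[
\rho_{kj}(r)=L_j^{-1}(L_k(r)),\qquad M_k(r)=\pi\sum_j\lambda_j\rho_{kj}(r)^2 .
\]
A tier-$j$ BS is strictly stronger than a tier-$k$ BS at distance $r$ exactly when its distance is less than $\rho_{kj}(r)$. The function $\rho_{kj}$ is nondecreasing and locally absolutely continuous, and $\rho_{kk}(r)=r$. The model of \cite{SH}, which we call the \emph{common-exponent model}, is $L_k(r)=B_kP_kr^{-\alpha}$, with bias $B_k$ and transmit power $P_k$. There we write $w_k=(B_kP_k)^{1/\alpha}$ and $\beta_{kj}=w_k/w_j$, so that $\rho_{kj}(r)=r/\beta_{kj}$.

A \emph{trajectory} is a possibly random, locally absolutely continuous map $\x:\R\to\R^2$ that is independent of the BSs. A \emph{stationary mobility model} is an almost surely (a.s.) unbounded trajectory with stationary increments and mean speed $v=\E\|\x'(0)\|\in(0,\infty)$. Turns, changes of speed and pauses are allowed. The \emph{straight-line model} is $\x(t)=(vt,0)$.

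A \emph{sojourn} is a maximal time interval of positive length on which one given BS is strongest, ties being allowed. At each fixed time the strongest BS is a.s. unique, and it remains so at nearby times. By Fubini's theorem, the sojourns a.s. have disjoint interiors and cover almost every time. We write $\tilde S$ for the end of the sojourn that contains time $0$, and $S$ for the length of a typical sojourn, as defined in Step~2 below. Table~\ref{tab} lists further notation.

\begin{table}[!ht]
\centering
\caption{Summary of Notations}\label{tab}
\begin{tabular}{|l|l|}
\hline
{\bf Notation} & {\bf Description}\\ \hline
$\B(x,r)$, $\bar\B(x,r)$ & Open and closed disc with centre $x$ and radius $r$\\ \hline
$|A|$, $t_+$ & Area of a set $A$; $\max\{t,0\}$\\ \hline
$\Theta$, $\Theta'$ & Independent uniform angles\\ \hline
$N(a,b)$, $D(a,b)$ & $\E|a+b\cos\Theta|$; $\E|a+be^{i\Theta}|$\\ \hline
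$\arccos t$ & Extended by $0$ for $t\ge1$ and by $\pi$ for $t\le-1$\\ \hline
$H_k$, $H$ & Rate of handoffs into tier-$k$ cells; $\sum_kH_k$\\ \hline
\end{tabular}
\end{table}

For $b\ge0$ we have $N(a,b)=\frac2\pi\big(\sqrt{b^2-a^2}+a\arcsin\frac ab\big)$ if $|a|<b$, and $N(a,b)=|a|$ otherwise. The function $N$ is a norm, is $C^1$ away from the origin, and is nondecreasing in $b\ge0$. For $b>0$,
\begin{equation}\label{eq:id}
2a\varphi+2b\sin\varphi=\pi a+\pi N(a,b)\qquad\text{when }\varphi=\arccos(-a/b).
\end{equation}
Since $ae^{i\Theta}+be^{i\Theta'}$ is isotropic, we also have
\begin{equation}\label{eq:D}
\E|a\cos\Theta+b\cos\Theta'|=\tfrac2\pi D(a,b).
\end{equation}

\section{Methodology of Analysis of Sojourn Time}

The analysis has three steps:
\begin{itemize}
\item \textbf{Step 1}: Expressing the probability that one BS serves a given set through areas.
\item \textbf{Step 2}: Passing from $\tilde S$ to $S$.
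\item \textbf{Step 3}: Comparing the areas for different trajectories.
\end{itemize}
The first two steps follow the plan of \cite{SH}.

\subsection{Step 1 of Analysis}
Let $C\subset\R^2$ be a nonempty compact set of zero area, and let $Q_k(C)$ be the probability that one tier-$k$ BS is strongest at every point of $C$. There is a.s. at most one such BS. The Mecke formula \cite{LP} and the void probability of a PPP therefore give
\begin{equation}\label{eq:union}
Q_k(C)=\lambda_k\int_{\R^2}\exp\Big\{-\sum_j\lambda_j\Big|\bigcup_{x\in C}\B\big(x,\rho_{kj}(\|y-x\|)\big)\Big|\Big\}\dd y .
\end{equation}
There is a second expression. Let $Z(x)$ be the largest biased power received at $x$, and let $R_k(x)=L_k^{-1}(Z(x))$. This function is a.s. continuous on $C$. A tier-$k$ BS added at $y\ne x$ is strongest at $x$ if and only if $\|y-x\|\le R_k(x)$. Exchanging the integral and the expectation in the Mecke formula, we get
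\begin{equation}\label{eq:inter}
Q_k(C)=\lambda_k\,\E\Big|\bigcap_{x\in C}\bar\B(x,R_k(x))\Big| .
\end{equation}
For any trajectory, $\PP(\tilde S\ge T,\tier=k)=\E\,Q_k(\x([0,T]))$. We write $g_k(z)$ for the value of $Q_k$ on a segment of length $z$. By \eqref{eq:union}, the serving tier and serving distance at a fixed time have joint density $2\pi\lambda_kre^{-M_k(r)}$, and $\PP(\tier=k)=g_k(0)$.

\subsection{Step 2 of Analysis}
Under a stationary mobility model, the sojourns form a stationary process in time. Each cell lies in a bounded Voronoi cell of its own tier, so no sojourn is the whole time axis. Stationarity excludes half-lines. Let $\nu_k(I)$ be the mean number of tier-$k$ sojourns with length in $I$ that start per unit time. Campbell's formula gives
\begin{equation}\label{eq:campbell}
\PP(\tilde S\ge T,\tier=k)=\int(s-T)_+\,\nu_k({\rm d}s),\qquad T\ge0 .
\end{equation}
The left side is thus convex in $T$, with right derivative $-\nu_k((T,\infty))$. In particular, $g_k$ is convex and nonincreasing. The handoff rate is $H_k=\nu_k((0,\infty))$, and we will see that it is finite. The law of $S$ given tier $k$ is $\nu_k/H_k$, and the unconditional law is $\sum_k\nu_k/H$. Hence $\E[S\mid\tier=k]=g_k(0)/H_k$, $\E[S]=1/H$, and
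\begin{equation}\label{eq:stop}
\E[(S-T)_+\mid\tier=k]=\E[S\mid\tier=k]\;\PP(\tilde S\ge T\mid\tier=k).
\end{equation}

A nonnegative variable $U$ dominates $V$ in the \emph{increasing convex order} if $\E(U-T)_+\ge\E(V-T)_+$ for all $T\ge0$. This is equivalent to $\E F(U)\ge\E F(V)$ for all increasing convex $F$. If the means are also equal, the inequality holds for all convex $F$, which is the \emph{convex order} \cite{SS}.

\subsection{Step 3 of Analysis}
Bezdek and Connelly \cite[Corollary~1]{BC} proved the following theorem. If finitely many discs in the plane, of arbitrary radii, are rearranged so that no distance between centres increases, then the area of their union does not increase and the area of their intersection does not decrease.

Let $C$ be compact, $\gamma:C\to\R^2$ be $1$-Lipschitz, and $r:C\to[0,\infty)$ be continuous. Applying the theorem to the first $n$ points of a dense sequence in $C$ and letting $n\to\infty$, we obtain
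\begin{equation}\label{eq:KP}
\begin{aligned}
\Big|\bigcup_{x\in C}\B(\gamma(x),r(x))\Big|&\le\Big|\bigcup_{x\in C}\B(x,r(x))\Big|,\\
\Big|\bigcap_{x\in C}\bar\B(\gamma(x),r(x))\Big|&\ge\Big|\bigcap_{x\in C}\bar\B(x,r(x))\Big| .
\end{aligned}
\end{equation}

\section{First Step of the Analysis: Derivation of the Swept Area}

\subsection{Arbitrary Radius}
Let $m:[0,z]\to[0,\infty)$ be absolutely continuous, and let $\A(t)=\bigcup_{0\le s\le t}\B\big((s,0),\sqrt{m(s)}\big)$.

\begin{Proposition}\label{P:rate}
The function $t\mapsto|\A(t)|$ is absolutely continuous. At almost every $t$ its derivative is $0$ if $m(t)=0$, and otherwise equals
\[
m'(t)\varphi(t)+2\sqrt{m(t)}\sin\varphi(t),\qquad
\varphi(t)=\arccos\sup_{0<s\le t}\frac{m(t-s)-m(t)-s^2}{2s\sqrt{m(t)}} .
\]
\end{Proposition}
\begin{IEEEproof}
For $\xi\in\R$ put $f_\xi(t)=m(t)-(\xi-t)^2$ and $U_\xi(t)=\max_{0\le s\le t}f_\xi(s)_+$. The vertical section of $\A(t)$ at abscissa $\xi$ has length $2\sqrt{U_\xi(t)}$. Since $U_\xi$ is nondecreasing and absolutely continuous, so is this length. At almost every $t$, its derivative is $f_\xi'(t)/\sqrt{f_\xi(t)}$ if $U_\xi(t)=f_\xi(t)>0$, and $0$ otherwise.

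The condition $f_\xi(t)>0$ means that $\xi=t+\sqrt{m(t)}\cos\vartheta$ with $m(t)>0$ and $0<\vartheta<\pi$. The condition $f_\xi(t)\ge f_\xi(t-s)$ reads $2s(\xi-t)\ge m(t-s)-m(t)-s^2$. It holds for all $s\in(0,t]$ exactly when $\vartheta\le\varphi(t)$. The integral of the derivative over $\xi$ is therefore $\int_0^{\varphi(t)}\big(m'(t)+2\sqrt{m(t)}\cos\vartheta\big)\dd\vartheta$. Tonelli's theorem completes the proof.
\end{IEEEproof}

\begin{Theorem}\label{T:area}
Let $\hat m(s)-s^2$ be the least concave majorant of $m(s)-s^2$ on $[0,z]$. Then
\begin{equation}\label{eq:area}
|\A(z)|=\frac\pi2\big(m(0)+m(z)\big)+\pi\int_0^zN\Big(\tfrac12\hat m'(s),\sqrt{\hat m(s)}\Big)\dd s .
\end{equation}
\end{Theorem}
\begin{IEEEproof}
The function $f_\xi(s)$ is the sum of $m(s)-s^2$ and an affine function of $s$. Its maximum over $[0,z]$ is thus unchanged when $m$ is replaced by $\hat m$, and so is $\A(z)$. The function $\hat m$ is absolutely continuous and agrees with $m$ at $0$ and $z$. Apply Proposition~\ref{P:rate} to $\hat m$. By concavity, the supremum is the limit as $s\to0$, which is $-\hat m'(t)/(2\sqrt{\hat m(t)})$ for almost every $t$. By \eqref{eq:id}, the derivative of the area is $\frac\pi2\hat m'+\pi N(\hat m'/2,\sqrt{\hat m})$. This also holds almost everywhere on $\{\hat m=0\}$, where $\hat m'=0$. Now integrate and add $|\A(0)|=\pi m(0)$.
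\end{IEEEproof}

\subsection{Closed-form Expression for a Common Exponent}
Let the user move from $(-\tau,0)$ to $(\tau,0)$, let the serving BS be at $y=(u,h)$, and put $\beta=\beta_{kj}$ and $\bar\beta=\min\{\beta,1\}$. Here $m(s)=((s-u)^2+h^2)/\beta^2$. The function $m(s)-s^2$ is concave if $\beta\ge1$. Otherwise it is convex and its majorant is a chord. By \eqref{eq:area}, the swept area is $A_\beta(y,\tau)/\beta^2$, where
\begin{multline}\label{eq:Abeta}
A_\beta(y,\tau)=\pi(\tau^2+\|y\|^2)\\
+\pi\int_{-\tau}^{\tau}N\Big(\bar\beta^2s-u,\ \beta\sqrt{(s-u)^2+h^2+(1-\bar\beta^2)(\tau^2-s^2)}\Big)\dd s .
\end{multline}
This integral is elementary. The case $\beta>1$ is left as an integral in \cite{SH}, and the case $\beta\le1$ is a compact form of the two-disc formula given there. See \cite{BJ} for related explicit formulas with moving BSs.

\begin{Corollary}\label{C:closed}
Let $h\ne0$. If $\beta\ge1$, then $A_\beta=\pi(\tau^2+\|y\|^2)+W(\tau+u)+W(\tau-u)$, where
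\[
W(t)=tq+(t^2+h^2)\arctan\frac tq+\sigma h^2\operatorname{arsinh}\frac{\sigma t}{\beta|h|},
\]
with $\sigma=\sqrt{\beta^2-1}$ and $q=\sqrt{\sigma^2t^2+\beta^2h^2}$. If $\beta\le1$, then $A_\beta=2\tau\eta+r_+^2\theta_++r_-^2\theta_-$, where $r_\pm^2=(\tau\pm u)^2+h^2$,
\[
\eta=\sqrt{\big(\beta^2(1-\beta^2)\tau^2+\beta^2\|y\|^2-u^2\big)_+},\qquad
\theta_\pm=\frac\pi2+\arctan\frac{\beta^2\tau\pm u}{\eta},
\]
and $\arctan(\pm\infty)=\pm\pi/2$.
\end{Corollary}
\begin{IEEEproof}
The three terms of $W$ have derivatives $2q-\beta^2h^2/q$, $2t\arctan(t/q)+h^2/q$ and $\sigma^2h^2/q$. Their sum is $\pi N(t,\beta\sqrt{t^2+h^2})$, which proves the first formula.

For $\beta\le1$ put $a=\beta^2s-u$. If $\eta>0$, the second argument of $N$ in \eqref{eq:Abeta} is $\sqrt{a^2+\eta^2}$, and $\pi N$ has the primitive $a\eta+(a^2+\eta^2)\arctan(a/\eta)$ in $a$. If $\eta=0$, then $N=|a|$ and $a$ has constant sign, so the integral term is $2\pi\tau|u|$. Both cases give the second formula.
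\end{IEEEproof}

\section{Main Results on Sojourn Time, Mobility and Network Parameters}

\subsection{Conditional CCDF and Mean for Arbitrary Path Loss}
Fix $k$. For $y\in\R^2$ let $m_j(s)=\rho_{kj}(\|y-(s,0)\|)^2$. Let $|\A_{kj}(y,z)|$ be the area \eqref{eq:area} for $m=m_j$, and put
\[
\Psi(y,z)=\sum_j\lambda_j|\A_{kj}(y,z)|,\qquad
\varphi_j(y,z)=\arccos\sup_{0<s\le z}\frac{m_j(s)-m_j(0)-s^2}{2s\sqrt{m_j(0)}} .
\]
By \eqref{eq:union}, $g_k(z)=\lambda_k\int e^{-\Psi(y,z)}\dd y$. This gives the law of $\tilde S$ on a straight line. The next theorem gives the complementary cumulative distribution function (CCDF) of $S$.

\begin{Theorem}\label{T:law}
In the straight-line model, for arbitrary path-loss laws,
\begin{equation}\label{eq:Hk}
H_k=4\pi v\lambda_k\sum_j\lambda_j\int_0^\infty r\rho_{kj}(r)\,D\big(1,\rho_{kj}'(r)\big)\,e^{-M_k(r)}\dd r<\infty .
\end{equation}
For $T>0$, with $\varphi_j=\varphi_j(y,vT)$,
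\begin{equation}\label{eq:ccdf}
\PP(S>T\mid\tier=k)=\frac{v\lambda_k}{H_k}\int_{\R^2}\sum_j\lambda_j\Big[2\sqrt{m_j(0)}\sin\varphi_j-m_j'(0)\varphi_j\Big]e^{-\Psi(y,vT)}\dd y ,
\end{equation}
where a term with $m_j(0)=0$ is read as $0$.
\end{Theorem}
\begin{IEEEproof}
The proof is in \textbf{Appendix~A}.
\end{IEEEproof}

In the common-exponent model, define
\[
\Lambda=\sum_j\lambda_jw_j^2,\qquad p_j=\frac{\lambda_jw_j^2}{\Lambda},\qquad c_j=\frac1{w_j},\qquad \psi(t)=\sum_jp_jN(t,c_j).
\]
Then $\PP(\tier=k)=p_k$, and \eqref{eq:Hk} and \eqref{eq:D} give the known mean \cite{bao,SH} in the form
\begin{equation}\label{eq:meanpow}
\frac1{\E[S\mid\tier=k]}=v\sqrt\Lambda\sum_jp_jD(c_k,c_j)=\frac\pi2v\sqrt\Lambda\;\E\,\psi(c_k\cos\Theta).
\end{equation}

\subsection{Arbitrary Mobility}
When a trajectory is bent, both the centres and the radii of the discs in \eqref{eq:union} change, so the two integrands cannot be compared pointwise. We change the centres first, using the inequality for unions. We then change the radii, using the inequality for intersections.

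\begin{Theorem}\label{T:contr}
Let $C$ be a nonempty compact set of zero area, and let $\gamma:C\to\R^2$ be $1$-Lipschitz. For arbitrary path-loss laws and every $k$,
\[
Q_k(\gamma(C))\ge Q_k(C).
\]
If $C$ is a segment, the inequality is strict unless $\gamma$ is an isometry.
\end{Theorem}
\begin{IEEEproof}
Starting from \eqref{eq:union} for $\gamma(C)$, we have
\begin{align*}
Q_k(\gamma(C))
&\stackrel{\rm(a)}{\ge}\lambda_k\int\exp\Big\{-\sum_j\lambda_j\Big|\bigcup_{x\in C}\B\big(x,\rho_{kj}(\|y-\gamma(x)\|)\big)\Big|\Big\}\dd y\\
&\stackrel{\rm(b)}{=}\lambda_k\int\PP\big(\|y-\gamma(x)\|\le R_k(x)\text{ for all }x\in C\big)\dd y\\
&=\lambda_k\,\E\Big|\bigcap_{x\in C}\bar\B(\gamma(x),R_k(x))\Big|
\stackrel{\rm(c)}{\ge}\lambda_k\,\E\Big|\bigcap_{x\in C}\bar\B(x,R_k(x))\Big|=Q_k(C).
\end{align*}
Here (a) is the first inequality in \eqref{eq:KP}, applied for each $y$ and $j$. For (b), the exponential is the probability that, at every $x\in C$, no BS delivers more than $L_k(\|y-\gamma(x)\|)$. Step (c) is the second inequality in \eqref{eq:KP}, applied for each realization of the BSs. The last equality is \eqref{eq:inter}.

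Now let $C=[0,z]\times\{0\}$, identified with $[0,z]$, and suppose that $\gamma$ is not an isometry. Then $d=\|\gamma(z)-\gamma(0)\|<z$. Choose $a$ and $\varepsilon>0$ with $d/2<a-\varepsilon$ and $a+\varepsilon<z/2$. With positive probability, there are tier-$k$ BSs within $\varepsilon$ of $(-a,0)$ and of $(z+a,0)$, and these two serve all of $C$. On this event $|R_k(s)-a-\min\{s,z-s\}|\le\varepsilon$ for all $s$. The intersection on the right of (c) is then empty, because $R_k(0)+R_k(z)<z$. The midpoint of $\gamma(0)$ and $\gamma(z)$ is within $d/2+\min\{s,z-s\}$ of $\gamma(s)$, so the intersection on the left contains a disc of radius $a-\varepsilon-d/2$. Hence (c) is strict.
\end{IEEEproof}

In the next theorem, the superscript $\circ$ marks quantities of the straight-line model with speed $v$.

\begin{Theorem}\label{T:mob}
For arbitrary path-loss laws and every tier $k$, the following hold.
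\begin{enumerate}
\item[(a)] If a trajectory has expected length at most $vT$ on $[0,T]$, then
\[
\PP(\tilde S\ge T\mid\tier=k)\ge\PP(\tilde S^\circ\ge T\mid\tier=k).
\]
\item[(b)] Every stationary mobility model with mean speed $v$ has $H_k=H_k^\circ$, and
\[
\E[F(S)\mid\tier=k]\ge\E[F(S^\circ)\mid\tier=k]\qquad\text{for every convex }F .
\]
\end{enumerate}
\end{Theorem}
\begin{IEEEproof}
(a) A path of length $\ell$ is a $1$-Lipschitz image of a segment of length $\ell$. Since $g_k$ is convex and nonincreasing, Theorem~\ref{T:contr} and Jensen's inequality give $\E\,Q_k(\x([0,T]))\ge\E\,g_k(\ell)\ge g_k(vT)$. Divide by $g_k(0)$.

(b) The inequality in (a) is an equality at $T=0$. Comparing right derivatives at $0$ in \eqref{eq:campbell} gives $H_k\le H_k^\circ$.

For the converse, let $\bar g_k(z)$ be the value of $Q_k$ on two points at distance $z$. If a BS is strongest at both ends of a segment but not on all of it, then the segment a.s. contains a complete sojourn. Bounding this probability by the mean number of such sojourns, and using $H^\circ<\infty$, we get
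\[
0\le\bar g_k(z)-g_k(z)\le\frac zv\sum_j\nu_j^\circ\big((0,z/v]\big)=o(z),\qquad z\to0 .
\]
Thus $(g_k(0)-\bar g_k(z))/z\to H_k^\circ/v$. By stationarity, $\x$ is a.s. differentiable at $0$. Since $\PP(\tilde S\ge T,\tier=k)\le\E\,\bar g_k(\|\x(T)-\x(0)\|)$, Fatou's lemma yields
\[
H_k\ge\liminf_{T\to0}\E\,\frac{g_k(0)-\bar g_k(\|\x(T)-\x(0)\|)}{T}\ge\frac{H_k^\circ}{v}\,\E\|\x'(0)\|=H_k^\circ .
\]
The conditional means of $S$ and $S^\circ$ are therefore equal. The convex order follows from (a) and \eqref{eq:stop}.
\end{IEEEproof}

For a common exponent, the fact that the handoff rate does not depend on the shape of the trajectory is due to \cite{bao}. Theorem~\ref{T:mob} adds that straight motion at constant speed minimizes the variance of $S$, all its higher moments, and the mean shortfall $\E(T_p-S)_+$ below any ping-pong threshold $T_p$. Because the means are equal, the usual stochastic order can hold in (b) only when the two laws coincide.

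\subsection{Optimal Bounds on the Unconditional Mean}

\begin{Theorem}\label{T:mean}
Consider a stationary mobility model with mean speed $v$.
\begin{enumerate}
\item[(a)] For arbitrary path-loss laws, $\E[S]\ge1/(2v\sqrt\lambda)$.
\item[(b)] In the common-exponent model, $\E[S]>\sqrt6/(\pi v\sqrt\lambda)$.
\end{enumerate}
Each bound is the infimum over the networks in its class, with $\lambda$ fixed and $K$ arbitrary.
\end{Theorem}
\begin{IEEEproof}
The proof is in \textbf{Appendix~B}.
\end{IEEEproof}

\subsection{Effect of Biased Power}
In this subsection we use the common-exponent model. For $c>0$ define
\[
\Omega(c)=\frac{\E[\psi(c\cos\Theta)^2-c^2\cos^2\Theta]}{\E\,\psi(c\cos\Theta)} .
\]

\begin{Theorem}\label{T:order}
\begin{enumerate}
\item[(a)] Let $w_k\ge w_j$. For every trajectory, $\tilde S$ given tier $k$ stochastically dominates $\tilde S$ given tier $j$. For every stationary mobility model, $S$ given tier $k$ dominates $S$ given tier $j$ in the increasing convex order.
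\item[(b)] In the straight-line model, $\PP(S\le T\mid\tier=k)\sim2v\sqrt\Lambda\,\Omega(c_k)\,T$ as $T\to0$. If $w_j=\min_iw_i$ and $w_k>w_j$, then $\Omega(c_k)>\Omega(c_j)$.
\end{enumerate}
\end{Theorem}
\begin{IEEEproof}
We have $R_k(x)=w_kZ(x)^{-1/\alpha}$. Rescaling \eqref{eq:inter} gives
\[
\frac{Q_k(C)}{p_k}=\Lambda\,\E\Big|\bigcap_{x\in C}\bar\B\big(x/w_k,\,Z(x)^{-1/\alpha}\big)\Big| .
\]
The radii do not depend on $k$, and the map $x/w_j\mapsto x/w_k$ is $1$-Lipschitz. So \eqref{eq:KP} gives the claim about $\tilde S$. Taking right derivatives at $T=0$, we get $\E[S\mid\tier=k]\ge\E[S\mid\tier=j]$. Both factors in \eqref{eq:stop} are thus ordered, which proves (a). Part (b) is proved in \textbf{Appendix~C}.
\end{IEEEproof}

To describe long sojourns, define
\[
\chi(\beta)=\begin{cases}\pi+2\arcsin\beta+2\beta\sqrt{1-\beta^2},&\beta\le1,\\
\pi+2\arcsin(1/\beta)+2\sqrt{\beta^2-1},&\beta\ge1,\end{cases}
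\]
and put
\[
\kappa_k=\frac{v^2}{4}\sum_j\lambda_j\frac{\chi(\beta_{kj})}{\beta_{kj}^2},\qquad
b_k=\sum_jp_j\,\chi\big(\max\{\beta_{kj},\beta_{jk}\}\big),
\]
\[
d_k(T)=\begin{cases}\sum_jp_j(\pi+2\arcsin\beta_{kj}),&\text{if }w_k=\min_iw_i,\\[1mm]
2\log T\,\sum_jp_j\sqrt{(\beta_{kj}^2-1)_+},&\text{otherwise.}\end{cases}
\]

\begin{Theorem}\label{T:tail}
In the straight-line model, as $T\to\infty$,
\begin{align*}
\PP(\tilde S>T\mid\tier=k)&\sim\frac{\pi e^{-\kappa_kT^2}}{\sqrt{b_kd_k(T)}},\\
\PP(S>T\mid\tier=k)&\sim\E[S\mid\tier=k]\,\frac{2\pi\kappa_kT\,e^{-\kappa_kT^2}}{\sqrt{b_kd_k(T)}} .
\end{align*}
\end{Theorem}
\begin{IEEEproof}
The proof is in \textbf{Appendix~D}.
\end{IEEEproof}

\begin{Corollary}\label{C:cross}
Let $w_k>w_j$ in the straight-line model. The CCDF of $S$ for tier $k$ is strictly above that for tier $j$ for all large $T$. If $w_j=\min_iw_i$, it is strictly below for all small $T>0$. In particular, the two CCDFs cross in every two-tier network with $B_1P_1\ne B_2P_2$.
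\end{Corollary}
\begin{IEEEproof}
Differentiation shows that $\chi(\beta)/\beta^2$ is strictly decreasing, so $\kappa_k<\kappa_j$. Apply Theorems~\ref{T:tail} and~\ref{T:order}(b).
\end{IEEEproof}

Velocity only rescales time. The ordering observed in \cite[Section~VI]{SH} is therefore correct for large $vT$, but in a two-tier network it is not a stochastic dominance at any velocity.

\section{Special Cases and Examples}

\subsection{Distribution of Sojourn Time}
For a single tier, $\kappa_1=\pi\lambda v^2/2$ and $b_1=d_1=2\pi$. Theorem~\ref{T:tail} then gives $\PP(\tilde S>T)\sim\frac12e^{-\pi\lambda v^2T^2/2}$. Adding any weaker tier, however sparse, changes the constant prefactor into one of order $(\log T)^{-1/2}$.

\subsection{Mean Sojourn Time}
For a single tier, $D(1,1)=4/\pi$ and \eqref{eq:meanpow} give the classical value $v\sqrt\lambda\,\E[S]=\pi/4\approx0.7854$. Since $\sqrt6/\pi\approx0.7797$, no choice of powers and biases under a common exponent lowers the mean by as much as $0.8\%$. Tier-dependent path loss can bring the constant arbitrarily close to $1/2$.

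The mean sojourn time of one tier can increase when another tier becomes denser or stronger. Take $K=3$, $\lambda_1=w_1=1$, $w_3=\varepsilon$ and $\lambda_3=\varepsilon^{-3/2}$. As $\varepsilon\to0$, \eqref{eq:meanpow} gives
\[
\E[S\mid\tier=1]\sim v^{-1}\sqrt{\varepsilon(1+\lambda_2w_2^2)} .
\]
For small $\varepsilon$, doubling $\lambda_2$ or $w_2$ thus increases this mean, although the tier-$1$ cells shrink. So the monotonicity of cells shown in \cite[Propositions~3 and~4]{SH} does not carry over to mean sojourn times.

\section{Conclusion}
We obtained the straight-line sojourn time distribution of a multi-tier Poisson network under arbitrary tier-dependent path loss, and we proved that it is extremal among all mobility models with the same mean speed. We also found the optimal lower bounds on the mean and, for a common exponent, the exact behavior of very short and very long sojourns.

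For a given curved trajectory, our results give a sharp bound, but they do not evaluate the areas in \eqref{eq:union}. We have not determined when stochastic dominance holds between two tiers neither of which is the weakest. Handoff hysteresis and spatially varying shadowing are outside the model.

\section*{Appendix A: Proof of Theorem~\ref{T:law}}
By rescaling time we may take $v=1$. Proposition~\ref{P:rate} and Tonelli's theorem give
\[
g_k(0)-g_k(z)=\lambda_k\int_0^z\int_{\R^2}\partial_t\Psi(y,t)\,e^{-\Psi(y,t)}\dd y\dd t .
\]
For fixed $t$, reflect $y$ in the perpendicular bisector of $(0,0)$ and $(t,0)$. This preserves $\Psi(y,t)$, turns $m_j(t-s)$ into $m_j(s)$, and turns $m_j'(t)$ into $-m_j'(0)$. For almost every $t$, the inner integral is therefore the integral in \eqref{eq:ccdf} with $T=t$. Call this integral $J(t)$.

For almost every $y$, all the $m_j$ are differentiable at $0$. The integrand of $J(t)$ is then continuous in $t\ge0$ if we set $\varphi_j(y,0)=\arccos\big(m_j'(0)/(2\sqrt{m_j(0)})\big)$. With $r=\|y\|$, its absolute value is at most
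\[
\Big(M_k'(r)+2\sum_j\lambda_j\rho_{kj}(r)\Big)e^{-M_k(r)} .
\]
This bound is integrable over the plane. Indeed, $re^{-M_k/2}$ and $\rho_{kj}e^{-M_k/2}$ are bounded, $\int_0^\infty M_k'e^{-M_k/2}\dd r\le2$, and $M_k(r)\ge\pi\lambda_kr^2$. Hence $J$ is finite and continuous on $[0,\infty)$, and $-g_k'=\lambda_kJ$. By \eqref{eq:campbell}, $\nu_k((T,\infty))=\lambda_kJ(T)$ for all $T\ge0$. This proves \eqref{eq:ccdf} and gives $H_k=\lambda_kJ(0)$.

To compute $J(0)$, write $y=(r\cos\theta,r\sin\theta)$ and $\rho=\rho_{kj}(r)$. Then $m_j'(0)=-2\rho\rho'\cos\theta$. By \eqref{eq:id}, the bracket in \eqref{eq:ccdf} equals $\pi\rho\,[\rho'\cos\theta+N(\rho'\cos\theta,1)]$ at $t=0$. By \eqref{eq:D}, its average over $\theta$ is $2\rho D(1,\rho')$. This gives \eqref{eq:Hk}.

\section*{Appendix B: Proof of Theorem~\ref{T:mean}}
By Theorem~\ref{T:mob}(b), it suffices to bound $H=1/\E[S]$ in the straight-line model.

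\emph{Part (a).} Use $D(1,\rho')\le1+\rho'$ in \eqref{eq:Hk}. Where $t=\rho_{kj}(r)>0$, we have $r=\rho_{jk}(t)$ and $M_k(r)=M_j(t)$. Therefore
\[
\int_0^\infty r\rho_{kj}(r)\rho_{kj}'(r)e^{-M_k(r)}\dd r\le\int_0^\infty t\rho_{jk}(t)e^{-M_j(t)}\dd t .
\]
Summing over $k$ and $j$, and then using the Cauchy--Schwarz inequality, we get
\begin{align*}
H&\le4v\sum_k\int_0^\infty\Big(\sum_j\lambda_j\rho_{kj}(r)\Big)2\pi\lambda_kre^{-M_k(r)}\dd r\\
&\le4v\sqrt{\lambda/\pi}\,\sum_k\int_0^\infty\sqrt{M_k(r)}\;2\pi\lambda_kre^{-M_k(r)}\dd r .
\end{align*}
The last sum is $\E\sqrt M$, where $M$ is $M_k(r)$ evaluated at the serving tier and distance. The event $M>t$ says that no BS reaches the power level that $t$ BSs reach on average. So $\PP(M>t)=e^{-t}$ and $\E\sqrt M=\sqrt\pi/2$. Hence $H\le2v\sqrt\lambda$.

For sharpness, take $\lambda_k=\lambda/K$ and $0<\varepsilon<1$. Let $a$ be the $1$-periodic function that equals $\varepsilon+(1-\varepsilon)K$ on $[0,1/K)$ and $\varepsilon$ on $[1/K,1)$. Its mean is $1$. Put $r_k(s)=\int_0^sa(nt-k/K)\dd t$, and define admissible path-loss laws by $L_k(r_k(s))=e^{-s}$. Then $\rho_{kj}(r_k(s))=r_j(s)$, and \eqref{eq:Hk} becomes
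\[
H=\frac{4\pi v\lambda^2}{K^2}\sum_{k,j}\int_0^\infty r_kr_j\,D(r_k',r_j')\exp\Big\{-\frac{\pi\lambda}{K}\sum_ir_i^2\Big\}\dd s .
\]
Jensen's inequality gives $D(r_k',r_j')\ge\max\{r_k',r_j'\}$. For $k\ne j$, this maximum has period $1/n$ and mean at least $2(1-\varepsilon)$. As $n\to\infty$, $r_k(s)\to s$ uniformly. Since $4\pi\lambda^2\int_0^\infty s^2e^{-\pi\lambda s^2}\dd s=\sqrt\lambda$, we obtain
\[
\liminf_{n\to\infty}H\ge2(1-\varepsilon)(1-1/K)\,v\sqrt\lambda .
\]
Now let $\varepsilon\to0$ and $K\to\infty$.

\emph{Part (b).} Let $X=c\cos\Theta$, where $c$ is independent of $\Theta$ and has law $\sum_jp_j\delta_{c_j}$. Let $X'$ be an independent copy of $X$. By \eqref{eq:meanpow}, $H=\frac\pi2v\sqrt\Lambda\,\E|X-X'|$. Also $\lambda=\Lambda\sum_jp_jc_j^2=2\Lambda\E X^2$. Thus
\begin{equation}\label{eq:gini}
\frac{H}{v\sqrt\lambda}=\frac\pi2\,\frac{\E|X-X'|}{\sqrt{2\E X^2}} .
\end{equation}
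We now use the classical bound on the mean difference \cite{plackett}. If $F_X$ is the distribution function of $X$, then $2F_X(X)-1$ is uniform on $[-1,1]$. The Cauchy--Schwarz inequality gives
\[
\E|X-X'|=2\E[X(2F_X(X)-1)]\le2\sqrt{\E X^2/3},
\]
with equality only if $X$ is uniform. Our $X$ is a finite mixture of arcsine laws and has an unbounded density. So \eqref{eq:gini} is strictly less than $\pi/\sqrt6$.

For sharpness, note that every finitely supported law of $c$ on $(0,1]$ is realized by taking $w_j=1/c_j$ and $\lambda_j$ proportional to $p_jc_j^2$. Let these laws converge weakly to the law of the length of the planar projection of a uniform point on the unit sphere. By Archimedes' theorem, $X$ converges to the uniform law on $[-1,1]$, and \eqref{eq:gini} tends to $\pi/\sqrt6$. The same planar law is the extremizer in the multidimensional scaling problem of \cite{buja}.

\section*{Appendix C: Proof of Theorem~\ref{T:order}(b)}
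\emph{Expansion at zero.} Put $\Lambda_k=\Lambda c_k^2$. Since $\lambda_j/\beta_{kj}^2=\Lambda_kp_j$,
\begin{equation}\label{eq:G}
\frac{g_k(2\tau)}{p_k}=\Lambda_k\int_{\R^2}\exp\Big\{-\Lambda_k\sum_jp_jA_{\beta_{kj}}(y,\tau)\Big\}\dd y .
\end{equation}
The argument of $N$ in \eqref{eq:Abeta} differs from $(-u,\beta\|y\|)$ by $O(\tau)$, uniformly in $y$. For fixed $y\ne0$, the difference is $s\,(\bar\beta^2,-\beta u/\|y\|)+O(\tau^2)$. The function $N$ is Lipschitz and is $C^1$ off the origin, and a term linear in $s$ integrates to zero. Hence
\[
A_\beta(y,\tau)=\pi\|y\|^2+2\pi\tau N(u,\beta\|y\|)+\pi\tau^2+o(\tau^2)
\]
for each $y\ne0$, and the remainder is $O(\tau^2)$ uniformly in $y$.

In polar coordinates, $\sum_jp_jN(u,\beta_{kj}\|y\|)=r\psi(c_k\cos\theta)/c_k$. Under the density $\Lambda_ke^{-\pi\Lambda_k\|y\|^2}$, the angle is uniform and independent of $r$, with $\E r=1/(2\sqrt{\Lambda_k})$ and $\E r^2=1/(\pi\Lambda_k)$. Write $X_k=c_k\cos\Theta$. Expanding the exponential in \eqref{eq:G} and using dominated convergence, we get
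\[
\frac{g_k(z)}{p_k}=1-\frac\pi2\sqrt\Lambda\,\E\psi(X_k)\,z+\frac{\pi\Lambda}{2}\,\E[\psi(X_k)^2-X_k^2]\,z^2+o(z^2).
\]
By \eqref{eq:stop} and \eqref{eq:meanpow},
\[
\int_0^T\PP(S\le t\mid\tier=k)\dd t=T-\E[S\mid\tier=k]\Big(1-\frac{g_k(vT)}{p_k}\Big)=v\sqrt\Lambda\,\Omega(c_k)T^2+o(T^2).
\]
The integrand is monotone, so its value at $T$ lies between its averages over $[(1-\varepsilon)T,T]$ and $[T,(1+\varepsilon)T]$. Letting $T\to0$ and then $\varepsilon\to0$ gives the first claim.

\emph{Comparison with the weakest tier.} After scaling all $w_i$ by one factor, we may assume that $\max_ic_i=1$. We must show that $\Omega(c)>\omega:=\Omega(1)$ for $0<c<1$. On $[0,1]$, the function $\psi$ is convex, nondecreasing and $C^1$, with $\psi(1)=1$. The function $\delta(t)=\psi(t)-t$ is convex, is positive on $[0,1)$, and vanishes at $1$.

Fix $x\in(0,1)$. We claim that
\begin{equation}\label{eq:pt}
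\psi(t)^2-t^2\le(1-t^2)\Big(\frac{\delta(x)}{1-x}+x^2\Big),\qquad0\le t\le1 .
\end{equation}
For $t\ge x$, this follows from $\delta(t)\le\delta(x)\frac{1-t}{1-x}$ and $\psi(t)+t\le1+t$. For $t\le x$, it follows from
\[
\psi(t)^2-t^2\le\big(\psi(x)^2-x^2\big)+(x^2-t^2)\le\delta(x)(1+x)+x^2(1-t^2)
\]
and $1+x\le(1-t^2)/(1-x)$.

Put $t=|\cos\Theta|$ in \eqref{eq:pt} and average. Since $\E(1-t^2)=1/2$ and $\E\psi(t)\ge\E t=2/\pi$,
\[
\omega\le\frac\pi4\Big(\frac{\delta(x)}{1-x}+x^2\Big)<\frac{\delta(x)+x^2}{1-x}=\delta(x)+\frac{x\psi(x)}{1-x} .
\]
Letting $x\to0$ also shows that $\omega\le\psi(0)$, so $2\psi-\omega\ge\psi$ on $[0,1]$.

Now define $\Gamma(x)=\big(\psi(x)^2-x^2-\omega\psi(x)\big)/x$. Convexity gives $\delta'(x)\le-\delta(x)/(1-x)$. Therefore, on $(0,1)$,
\[
x^2\Gamma'(x)=x\delta'\,(2\psi-\omega)+\delta\,(\omega-\delta)\le\delta\Big(\omega-\delta-\frac{x\psi}{1-x}\Big)<0 .
\]
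So $\Gamma$ is strictly decreasing. With $t=|\cos\Theta|$ and $0<c<1$,
\[
\E\big[\psi(ct)^2-c^2t^2-\omega\psi(ct)\big]=c\,\E[t\,\Gamma(ct)]>c\,\E[t\,\Gamma(t)]=0,
\]
where the last equality is the definition of $\omega$. This says that $\Omega(c)>\omega$.

\section*{Appendix D: Proof of Theorem~\ref{T:tail}}
Let $V(y)=\sum_jp_jA_{\beta_{kj}}(y,1)$ and $n=\Lambda_kv^2T^2/4$. Since $A_\beta$ is homogeneous of degree two in $(y,\tau)$, \eqref{eq:G} gives
\begin{equation}\label{eq:laplace}
G(T):=\PP(\tilde S>T\mid\tier=k)=n\int_{\R^2}e^{-nV(y)}\dd y .
\end{equation}
In \eqref{eq:Abeta}, the first argument of $N$ is affine in $y$, and the second is nonnegative and convex in $y$. Since $N$ is convex and nondecreasing in its second argument, $V$ is convex. We expand $A_\beta=A_\beta(y,1)$ at $y=(u,h)=0$ using Corollary~\ref{C:closed} and continuity at $h=0$.

\emph{Case I: $\beta<1$.} Near $y=0$ we have $\eta>0$, and $A_\beta$ is smooth. From $(\beta^2\pm u)^2+\eta^2=\beta^2r_\pm^2$ we get $2\,{\rm d}\eta+r_+^2{\rm d}\theta_++r_-^2{\rm d}\theta_-=0$. Hence ${\rm d}A_\beta=\theta_+{\rm d}(r_+^2)+\theta_-{\rm d}(r_-^2)$. Also $\theta_\pm=\frac\pi2+\arcsin\beta\pm u\sqrt{1-\beta^2}/\beta+O(\|y\|^2)$. It follows that
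\[
A_\beta=\chi(\beta)+\chi(1/\beta)u^2+(\pi+2\arcsin\beta)h^2+O(\|y\|^3).
\]

\emph{Case II: $\beta=1$.} For $t$ near $1$, $W(t)=\frac\pi2(t^2+h^2)+O(|h|^3)$. So the expansion of Case~I still holds.

\emph{Case III: $\beta>1$.} For $t$ near $1$, $W(t)=t^2\big(\sigma+\arcsin\frac1\beta\big)+\sigma h^2\log\frac1{|h|}+O(h^2)$. Therefore
\[
A_\beta=\chi(\beta)(1+u^2)+2\sqrt{\beta^2-1}\;h^2\log\frac1{|h|}+O(h^2).
\]

These expansions give $nV(0)=\kappa_kT^2$. Substitute $u=u_1/\sqrt{nb_k}$ and $h=h_1/\sqrt{nd_k(T)}$ in \eqref{eq:laplace}. For fixed $h_1\ne0$ we have $\log(1/|h|)\sim\log T$. So, under either definition of $d_k$,
\[
n\big(V(y)-V(0)\big)\to u_1^2+h_1^2
\]
pointwise. The functions on the left are convex and vanish at the origin. The convergence is therefore locally uniform, and for large $T$ they are bounded below on the whole plane by $\frac12\|(u_1,h_1)\|-1$. Dominated convergence gives $G(T)\sim\pi e^{-\kappa_kT^2}/\sqrt{b_kd_k(T)}$.

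It follows that $G(T+s/T)/G(T)\to e^{-2\kappa_ks}$ for each $s\in\R$. These functions of $s$ are convex by \eqref{eq:campbell}, so their derivatives at $s=0$ converge too. Thus $-G'(T)\sim2\kappa_kT\,G(T)$. Finally, \eqref{eq:stop} gives $\PP(S>T\mid\tier=k)=-\E[S\mid\tier=k]\,G'(T)$, which proves the second formula.

\end{document}
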